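\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\Or}{\mathbb{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}

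\begin{document}

\title{Deformations of classical nilpotent varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the closure of a nonzero nilpotent orbit in a classical simple Lie algebra over $\CC$. We determine when $X$ is rigid, that is, when all of its infinitesimal flat deformations are trivial. This happens exactly when the Lie algebra is orthogonal (resp.\ symplectic), the partition of the orbit has no gaps, and no odd (resp.\ even) part other than the largest part has multiplicity two. The case of the minimal orbit is due to Campana and Flenner. It follows that a classical orbit which is rigid in the sense of Lusztig and Spaltenstein has a rigid closure.

In the orthogonal and symplectic cases we compute the whole module $T^1_X$ whenever $X$ is smooth in codimension two. In type $A$ we describe all infinitesimal deformations of every nilpotent variety.
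\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\Lg$ be a simple Lie algebra over $\CC$, let $\Or \subset \Lg$ be a nilpotent orbit, and let $X$ be its closure. The orbit carries an invariant symplectic form. By Hinich \cite{Hinich} and Panyushev \cite{Panyushev}, the normalization of $X$ is Gorenstein with rational singularities. We call $X \setminus \Or$ the boundary of $X$. An orbit which is open in the boundary is a minimal degeneration of $\Or$, and the transverse slices to these orbits in $X$ are the generic singularities of $X$. In the classical types they were found by Kraft and Procesi \cite{KP81}, \cite{KP82}.

For an affine variety $P$ with cotangent complex $L_P$, put $T^i_P = \Ext^i(L_P, \cO_P)$. The $\CC[P]$-module $T^1_P$ classifies the first order flat deformations of $P$, and $P$ is called {\bf rigid} if $T^1_P=0$. Equivalently, every flat deformation of $P$ over a local Artin $\CC$-algebra is trivial. We write $\Theta$ for the tangent sheaf of a variety.

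\subsection{}
The closure of the minimal nilpotent orbit has an isolated singularity, and its first order deformations are known.

\begin{theorem}[Proposition 5.1 in \cite{CF}] \label{minimal}
The closure of the minimal orbit is rigid unless $\Lg$ has type $A$. In type $A$ the space $T^1$ has dimension one.
\end{theorem}

The other nonzero nilpotent varieties have non-isolated singularities, so that $T^1_X$ can have infinite dimension. The work on them has concerned deformations with extra structure. Jansou and Ressayre \cite{JR} found the invariant deformations in type $A$, and Namikawa \cite{Nam11} constructed the universal Poisson deformation of the normalization of $X$. For flat deformations, Namikawa \cite{Nam06} proved that those of a $\mathbb Q$-factorial terminal projective symplectic variety are locally trivial. In Remark 2 of that paper he raises the question of the non-compact case, and he turns to Poisson deformations because of the infinite dimensionality.

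This leaves open the problem of deciding which nilpotent varieties are rigid. We solve it here for the classical Lie algebras. The answer is not the same as for Poisson deformations.

\subsection{} \label{notation}
Let $\Lg$ be $\mathfrak{sl}(V)$, $\so(V)$ or $\spl(V)$, and let $\lambda$ be the Jordan type of $x \in \Or$. Let $t$ be the largest part of $\lambda$, let $m_i$ be the multiplicity of the part $i$, and let $n_i = \rank x^i$. Then
$$m_i = n_{i-1}-2n_i+n_{i+1} \quad \text{for } i \geq 1.$$
A {\bf gap} of $\lambda$ is an integer $i$ with $1 \leq i<t$ and $m_i=0$. Put $\epsilon_i = (-1)^i$ for $\so(V)$ and $\epsilon_i = (-1)^{i+1}$ for $\spl(V)$. Thus $m_i$ is even if $\epsilon_i=1$, and $n_i$ is even if $\epsilon_i=-1$.

\begin{definition}
For $\so(V)$ and $\spl(V)$, let $J(\lambda)$ be the set of $j$ with $1 \leq j<t$, $\epsilon_j=-1$ and $m_j=2$.
\end{definition}

\begin{theorem} \label{main}
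Let $X$ be the closure of a nonzero nilpotent orbit of Jordan type $\lambda$.
\begin{enumerate}
\item If $\Lg = \mathfrak{sl}(V)$, then $X$ is not rigid.
\item If $\Lg$ is $\so(V)$ or $\spl(V)$, then $X$ is rigid if and only if $\lambda$ has no gaps and $J(\lambda)$ is empty.
\item In all classical types, $X$ is rigid if and only if its generic singularities are rigid. In that case the module of derivations of $\CC[X]$ is maximal Cohen--Macaulay, and $T^i_X=0$ for $1 \leq i \leq c-2$, where $c \geq 4$ is the codimension of the boundary.
\end{enumerate}
\end{theorem}

An orbit is rigid in the sense of Lusztig and Spaltenstein if it is not induced from a proper Levi subalgebra. In $\mathfrak{sl}(V)$ only the zero orbit has this property. In $\so(V)$ and $\spl(V)$ the condition is that $\lambda$ has no gaps and that $m_j \neq 2$ whenever $\epsilon_j=-1$, now including $j=t$ (see \cite[\S 7.3]{CM}).

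\begin{corollary} \label{LS}
In a classical Lie algebra, a nilpotent orbit which is not induced has a rigid closure.
\end{corollary}

\subsection{}
Most of Theorem \ref{main} comes from a formula for $T^1_X$. Let $\Lg$ be $\so(V)$ or $\spl(V)$, and write $\Or_\lambda$ for the set of elements of Jordan type $\lambda$. Suppose that $\lambda$ has no gaps, which means that the boundary has codimension at least four. For $j \in J(\lambda)$, let $\lambda^{(j)}$ be obtained from $\lambda$ by the replacement
$$[j\!+\!1,\,j\!+\!1,\,j\!-\!1,\,j\!-\!1] \longmapsto [j,j,j,j],$$
where parts equal to zero are ignored. This lowers $n_j$ by $2$ and leaves the other $n_i$ unchanged. The result is a minimal degeneration of codimension six.

For a nilpotent $x$, the space $V/\ker x^k$ has the nondegenerate form $(v, x^k w)$. Let $\cL_j$ be the line bundle on $\Or_{\lambda^{(j)}}$ with fiber
$$\det(V/\ker x^{j-1}) \otimes \det(V/\ker x^{j+1})$$
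at $x$. Its square is equivariantly trivial.

\begin{theorem} \label{formula}
Let $\Lg$ be $\so(V)$ or $\spl(V)$ and suppose that $\lambda$ has no gaps. Then, as $\CC[X]$-modules,
$$T^1_X \simeq \bigoplus_{j \in J(\lambda)} H^0(\Or_{\lambda^{(j)}}, \cL_j).$$
\end{theorem}

\begin{example}
In $\spl_8$ the nonzero orbits with rigid closure are $[2,1^6]$, $[2^2,1^4]$ and $[2^3,1^2]$. The second one is a Richardson orbit, so the converse of Corollary \ref{LS} fails.

In $\so_9$ they are $[2^2,1^5]$ and $[2^4,1]$. The remaining nonzero orbit without gaps is $[3,2^2,1^2]$, and for it $T^1_X$ is the infinite-dimensional space $H^0(\Or_{[3,1^6]}, \cL_1)$. The reductive centralizer is $O_2 \times Sp_2$, so $X$ is $\mathbb Q$-factorial and $H^2(\Or,\CC)=0$. As $X$ is terminal, it has no nontrivial Poisson deformations by \cite{Nam11}.
\end{example}

\subsection{}
In type $A$, on the other hand, the Poisson deformations account for everything once their parameters are allowed to be functions. Here $X$ is normal \cite{KP79}. Let $(c_1, \dots, c_r): \mathcal X \to \Aff^r$ be its universal Poisson deformation \cite{Nam11}. This is a flat morphism of affine varieties with zero fiber $X$.

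\begin{theorem} \label{typeA}
Let $X$ be any nilpotent variety in $\mathfrak{sl}(V)$.
\begin{enumerate}
\item The $\CC[X]$-module $T^1_X$ is generated by the classes of the first order Poisson deformations.
\item Let $A$ be a local Artin $\CC$-algebra with maximal ideal $\mathfrak m$ and residue field $\CC$. Every flat deformation of $X$ over $A$ is isomorphic to a subscheme
$$\{c_1=f_1, \dots, c_r=f_r\} \subset \mathcal X \times \operatorname{Spec} A, \qquad f_1, \dots, f_r \in \CC[\mathcal X] \otimes \mathfrak m.$$
\end{enumerate}
\end{theorem}

\subsection{}
Theorem \ref{formula} is proved by induction on $t$, using the construction of Kraft and Procesi \cite{KP82} which removes columns from $\lambda$. Deformations of a quotient can be studied on the space above it when a certain closed subset has large codimension. This idea goes back to Schlessinger \cite{Sch} (see also \cite{CK}). We need codimension four, and the spaces in \cite{KP82} may give only two. The remedy is to divide out the symplectic groups first, which leaves Hamiltonian reductions by orthogonal groups alone. The varieties being reduced are then singular, so we need a bound on the depth of their tangent sheaves.

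That bound is obtained in \S \ref{vanishing} from the graded de Rham complexes of the intersection cohomology Hodge module. The symmetry of these complexes on a symplectic variety, and their relation to deformations in the compact case, were studied by Tighe \cite{Tighe}; see also \cite[Appendix B]{Liang}. For nilpotent varieties we derive what we need from the Springer resolution. In \S \ref{reduction} we follow $T^1$ through a Hamiltonian reduction, and in \S \ref{columns} we set up the reductions to be used. Theorems \ref{formula} and \ref{main} are proved in \S \ref{proofs} and Theorem \ref{typeA} in \S \ref{secA}. The exceptional types, which we do not settle, are discussed in \S \ref{exceptional}. Two calculations are postponed: one with Bott's theorem to \S \ref{squarezero}, and a count of dimensions to Appendix \ref{dimensions}.

\section{Vanishing statements} \label{vanishing}

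The first lemma is essentially due to Schlessinger \cite{Sch}.

\begin{lemma} \label{schlessinger}
Let $P$ be a Cohen--Macaulay affine variety and $U$ an open subset whose complement $Z$ has codimension at least $c$. Then $T^i_P \simeq \Ext^i(L_U,\cO_U)$ for $i \leq c-2$. If $U$ is smooth, the latter group is $H^i(U,\Theta)$.
\end{lemma}

\begin{proof}
The complex $R\Gamma_Z \RHom(L_P,\cO_P) \simeq \RHom(L_P, R\Gamma_Z \cO_P)$ has no cohomology in degrees less than $c$.
\end{proof}

We will use the following fact several times. Let $F$ be a bounded complex of finitely generated projective modules on an affine space $\Aff$, with $F^i=0$ for $i<-a$. Then for any closed subset $Z \subset \Aff$,
\begin{equation} \label{depth}
H^i_Z(F)=0 \quad \text{for } i < \codim Z - a.
\end{equation}

In this section $\Lg$ is any simple Lie algebra. Put $S=\CC[\Lg]$, $d = \dim X$ and $e = \dim \Lg - d$, and assume $d>0$. Let $IC_X$ be the intersection cohomology Hodge module of $X$, regarded on $\Lg$, and set
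$$K^p = \operatorname{gr}^F_{-p} \operatorname{DR}(IC_X)[p-d].$$
This is a bounded complex of finitely generated $S$-modules, which is isomorphic to $\Omega^p_\Or$ away from the boundary. By Saito \cite{Saito}, the functor $\operatorname{gr}^F \operatorname{DR}$ commutes with duality and with projective direct images, and the decomposition theorem holds for pure Hodge modules. The first fact gives
\begin{equation} \label{duality}
\RHom_S(K^p,S) \simeq K^{d-p}[-e].
\end{equation}
The other two show that if $Y \to X$ is a projective resolution which is an isomorphism over $\Or$, then
\begin{equation} \label{summand}
K^p \text{ is a direct summand of } R\Gamma(Y,\Omega^p_Y),
\end{equation}
the inclusion being an isomorphism over $\Or$.

\begin{proposition} \label{hodge}
Suppose that the boundary of $X$ has codimension at least four, and let $p$ be $1$ or $d-1$.
\begin{enumerate}
\item $K^p$ is represented by a complex of finitely generated projective $S$-modules lying in degrees $-e-1, \dots, 1$.
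\item $H^q(K^p) \simeq H^q(\Or,\Theta)$ for $q=0,1$, and $H^q(K^p)=0$ for all other $q$.
\item For $Y$ as above, the restriction map $H^1(Y,\Omega^1_Y) \to H^1(\Or,\Omega^1_\Or)$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma: \widetilde{\mathcal N} \to \Lg$ be the Springer map, and put $D = \dim \widetilde{\mathcal N}$ and $b = (D-d)/2$. Since $\sigma$ is semismall, $\sigma_* \mathbb Q^H[D]$ is a single Hodge module. Its graded de Rham complex lies in degrees $\leq 0$, and therefore $H^j(\widetilde{\mathcal N},\Omega^i)=0$ for $i+j>D$. The symplectic form gives $\Omega^i \simeq \Omega^{D-i}$, so this group also vanishes for $j>i$. The last statement is a theorem of Broer \cite{Bro97}.

Over $\Or$, the local system $R^{2b}\sigma_*\mathbb Q$ has a basis indexed by the components of the fiber, so it contains the constant $\mathbb Q(-b)$. Hence $IC_X(-b)$ is a summand of $\sigma_*\mathbb Q^H[D]$ (see \cite{BM}). It follows that $H^q(K^p)$ is a summand of $H^{q+b}(\widetilde{\mathcal N}, \Omega^{p+b})$, and so vanishes for $q>\min(p,d-p)=1$. It vanishes for $q<0$ by \eqref{summand}.

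Now \eqref{duality} shows that $\RHom_S(K^p,S)$ has no cohomology above degree $e+1$, and (1) follows. The boundary has codimension at least $e+4$ in $\Lg$. So by \eqref{depth} the local cohomology of $K^p$ along the boundary vanishes in degrees $\leq 2$, and $H^q(K^p) \to H^q(\Or,\Omega^p_\Or)$ is an isomorphism for $q \leq 1$. Since $\Omega^1_\Or \simeq \Theta \simeq \Omega^{d-1}_\Or$, this gives (2). By \eqref{summand} the isomorphism for $p=q=1$ factors through $H^1(Y,\Omega^1_Y)$, which gives (3).
\end{proof}

\begin{corollary} \label{MCM}
Suppose that the boundary has codimension $c \geq 4$, and let $\widetilde X$ be the normalization of $X$. Then $\widetilde X$ is rigid if and only if its module of derivations $H^0(\Or,\Theta)$ is maximal Cohen--Macaulay. In that case $T^i_{\widetilde X}=0$ for $1 \leq i \leq c-2$.
\end{corollary}

\begin{proof}
If $\widetilde X$ is rigid, then $H^1(\Or,\Theta)=0$ by Lemma \ref{schlessinger}. Both $K^1$ and $K^{d-1}$ then reduce to the module $H^0(\Or,\Theta)$, which is Cohen--Macaulay of dimension $d$ by \eqref{duality}. Conversely, if this module is Cohen--Macaulay, then $H^i(\Or,\Theta)=0$ for $1 \leq i \leq c-2$, and Lemma \ref{schlessinger} applies again.
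\end{proof}

\section{Hamiltonian reduction} \label{reduction}

\begin{definition}
Let $P$ be a Cohen--Macaulay affine variety and $P^\circ$ a smooth open subset whose complement has codimension at least four. The pair $(P,P^\circ)$ is {\bf admissible} if there are
\begin{itemize}
\item a closed embedding $P \subset \Aff$ in an affine space, say of codimension $e$, and
\item a complex $F$ of finitely generated projective $\CC[\Aff]$-modules in degrees $-e-1, \dots, 1$, which is quasi-isomorphic to $\Theta_{P^\circ}$ on the complement of $P \setminus P^\circ$.
\end{itemize}
\end{definition}

For an admissible pair, \eqref{depth} and Lemma \ref{schlessinger} give $H^1(F) \simeq H^1(P^\circ,\Theta) \simeq T^1_P$. An affine space is admissible. By Proposition \ref{hodge}, so is $(X,\Or)$ when $X$ is normal with boundary of codimension at least four. The product of two admissible pairs is admissible: if $R_i$ is a projective resolution of $\CC[P_i]$ of length $e_i$, take $F = (F_1 \otimes R_2) \oplus (R_1 \otimes F_2)$. Moreover,
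\begin{equation} \label{product}
T^1_{P_1 \times P_2} \simeq (T^1_{P_1} \otimes \CC[P_2]) \oplus (\CC[P_1] \otimes T^1_{P_2}).
\end{equation}

Now let $P$ be an affine variety and $P^\circ$ a dense open subset which is smooth and symplectic. Let a reductive group $H$, possibly disconnected, act on $(P,P^\circ)$ with moment map $\mu: P \to \Lh^*$. Let $N$ be the scheme $\mu^{-1}(0)$. Suppose that we are given an $H$-stable open subset $N^\circ$ of $N \cap P^\circ$ and a principal $H$-bundle $\rho: N^\circ \to U$. Since $H$ acts freely on $N^\circ$, the map $\mu$ is smooth along $N^\circ$. So $N^\circ$ is smooth of dimension $\dim P - \dim H$, and $U$ is smooth. Put
$$\delta = \dim N^\circ - \dim (N \setminus N^\circ),$$
with $\delta = \infty$ if $N = N^\circ$.

\begin{proposition} \label{descent}
Suppose that $(P,P^\circ)$ is admissible, that $\delta \geq 4$, and that
\begin{equation} \label{onto}
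d\mu: H^0(P^\circ,\Theta)^H \to (\CC[N] \otimes \Lh^*)^H \text{ is surjective.}
\end{equation}
Then $H^1(U,\Theta_U) \simeq (T^1_P \otimes_{\CC[P]} \CC[N])^H$ as $\CC[N]^H$-modules.
\end{proposition}

\begin{proof}
Put $h = \dim H$. The scheme $N$ has codimension $h$ in $P$, so it is cut out by a regular sequence and is Cohen--Macaulay. As $\delta \geq 4$, we get
\begin{equation} \label{functions}
H^0(N^\circ,\cO) = \CC[N], \qquad H^1(N^\circ,\cO) = H^2(N^\circ,\cO)=0.
\end{equation}
Lift the components of $\mu$ to $\Aff$, and let $F'$ be the tensor product of $F$ with their Koszul complex. Then $F'$ lies in degrees $-e-h-1, \dots, 1$, and its top cohomology is $T^1_P \otimes_{\CC[P]} \CC[N]$. Away from $N \setminus N^\circ$ it is quasi-isomorphic to $\Theta_P|_{N^\circ}$. Since $N \setminus N^\circ$ has codimension at least $e+h+4$ in $\Aff$, it follows from \eqref{depth} that
$$T^1_P \otimes_{\CC[P]} \CC[N] \simeq H^1(N^\circ, \Theta_P|_{N^\circ}).$$
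This isomorphism is induced by restriction from $P^\circ$ to $N^\circ$, so it is $H$-equivariant.

On $N^\circ$ there are exact sequences
$$0 \to \Theta_{N^\circ} \to \Theta_P|_{N^\circ} \xrightarrow{d\mu} \Lh^* \otimes \cO \to 0, \qquad
0 \to \Lh \otimes \cO \to \Theta_{N^\circ} \to \rho^*\Theta_U \to 0.$$
By \eqref{onto} and \eqref{functions}, the first gives $H^1(\Theta_{N^\circ})^H \simeq H^1(\Theta_P|_{N^\circ})^H$. By \eqref{functions}, the second gives $H^1(\Theta_{N^\circ})^H \simeq H^1(\rho^*\Theta_U)^H = H^1(U,\Theta_U)$.
\end{proof}

The next lemma will identify the modules which appear. It does not require admissibility.

\begin{lemma} \label{linebundle}
Suppose that $\delta \geq 2$. Let $M$ be an $H$-equivariant maximal Cohen--Macaulay $\CC[P]$-module which is a line bundle on $P^\circ$, and let $\cL$ be the line bundle on $U$ with $\rho^*\cL = M|_{N^\circ}$. Then $(M \otimes_{\CC[P]} \CC[N])^H \simeq H^0(U,\cL)$.
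\end{lemma}

\begin{proof}
The components of $\mu$ form a regular sequence on $M$, so $M \otimes \CC[N]$ is Cohen--Macaulay with support $N$. It has depth at least two along $N \setminus N^\circ$, and hence equals $H^0(N^\circ,\rho^*\cL)$.
\end{proof}

\section{Removing columns} \label{columns}

In this section $\Lg$ is $\so(V)$ or $\spl(V)$. Put $V_0=V$. For each $i$ let $V_i$ be a space of dimension $n_i$ with a nondegenerate form, symmetric if $\epsilon_i=1$ and alternating if $\epsilon_i=-1$. Write $G(V_i)$ for the full isometry group, $\Lg(V_i)$ for its Lie algebra, and $a^*$ for the adjoint of a linear map $a$. For a map between forms of opposite type, $a^{**}=-a$. Let $\lambda'$ and $\lambda''$ be obtained from $\lambda$ by deleting the first column and the first two columns, respectively.

The basic observation of \cite{KP82} is that
\begin{equation} \label{bundle}
\{ a: V_0 \to V_1 \text{ surjective} \mid aa^* \in \Or_{\lambda'} \} \longrightarrow \Or_\lambda, \qquad a \mapsto a^*a,
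\end{equation}
is a principal $G(V_1)$-bundle. Indeed, a point over $x$ is the same as an isometry from $V_0/\ker x$ onto $V_1$.

Suppose that $\Or_\nu \subset \overline\Or_\lambda$ has ranks $n_i-d_i$. Then $d_i \geq 0$, $d_0=d_t=0$, and $d_i$ is even when $\epsilon_i=-1$. We recall in Appendix \ref{dimensions} that
\begin{equation} \label{codim}
\dim \Or_\lambda - \dim \Or_\nu = \sum_{i=1}^{t-1} (m_i+\epsilon_i)d_i + \frac12 \sum_{i=0}^{t-1} (d_i-d_{i+1})^2.
\end{equation}

\begin{lemma} \label{gaps}
If $\lambda$ has a gap, then $\overline\Or_\lambda$ contains an orbit of codimension two. Otherwise its boundary has codimension at least four, it is normal, and the pair $(\overline\Or_\lambda,\Or_\lambda)$ is admissible.
\end{lemma}

\begin{proof}
Given a maximal string of consecutive gaps, put $d_i=1$ if $i$ is an end of the string and $\epsilon_i=1$. Put $d_i=2$ on the rest of the string, and $d_i=0$ elsewhere. The numbers $n_i-d_i$ are the ranks of an orbit, and \eqref{codim} equals $2$.

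Suppose that there are no gaps and $\nu \neq \lambda$. For $1 \leq i<t$ we have $m_i+\epsilon_i \geq 0$, and $m_i + \epsilon_i \geq 3$ if $\epsilon_i=1$. If $d_i \neq 0$ for some $i$ with $\epsilon_i=1$, then \eqref{codim} is at least $3+1$. If not, all $d_i$ are even and the second term is at least $4$. By \cite{KP82}, the variety $\overline\Or_\lambda$ is normal as soon as it is normal in codimension two. It is therefore Cohen--Macaulay, and the pair is admissible by \S \ref{reduction}.
\end{proof}

We now attach to $\lambda$ data $(P,H,N,N^\circ)$ as in \S \ref{reduction}, with $U = \Or_\lambda$. In order to include the partitions $\lambda^{(j)}$, we assume only that
\begin{equation} \label{star}
\lambda \text{ has no gap } i \text{ with } \epsilon_i=-1.
\end{equation}
Then $\Or_\lambda$ is a single adjoint orbit, and $\lambda'$ and $\lambda''$ also satisfy \eqref{star}. In both cases below $P$ is a product, and we scale the symplectic forms on the factors so that the stated map is a moment map. We identify $\Lh^*$ with $\Lh$.

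\subsection{Type $C$}
Put $H=O(V_1)$ and
$$P = \Hom(V_0,V_1) \times \overline\Or_{\lambda'}, \qquad P^\circ = \Hom(V_0,V_1) \times \Or_{\lambda'}, \qquad \mu(a,x') = x'-aa^*.$$
Let $N^\circ \subset N$ be the set where $a$ is surjective and $x' \in \Or_{\lambda'}$. By \eqref{bundle} it is a principal $H$-bundle over $\Or_\lambda$.

\subsection{Types $B$ and $D$}
Let $E$ be the orthogonal direct sum $V_0 \oplus V_2$, and let
$$Q = \{ z \in \so(E) \mid z^2=0, \ \rank z \leq n_1 \}.$$
This is the closure of the orbit $Q^\circ$ of type $[2^{n_1},1^{m_1}]$. Write elements of $\so(E)$ in block form as
$$z = \begin{pmatrix} x & -y^* \\ y & w \end{pmatrix}, \qquad x \in \so(V_0), \quad y \in \Hom(V_0,V_2), \quad w \in \so(V_2).$$
Put $H = O(V_2)$ and
$$P = Q \times \overline\Or_{\lambda''}, \qquad P^\circ = Q^\circ \times \Or_{\lambda''}, \qquad \mu(z,x'') = w+x''.$$
Let $N^\circ \subset N$ be the set where $\rank x = n_1$, $y$ is surjective and $x'' \in \Or_{\lambda''}$. Let $\rho(z,x'')=x$.

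To see that $\rho$ is a principal bundle, apply \eqref{bundle} to $Q^\circ$. Each $z \in Q^\circ$ is $b^*b$ for a surjection $b: E \to V_1$ with $bb^*=0$, unique up to $Sp(V_1)$. Write $b = (a_1,a_2^*)$ with $a_i: V_{i-1} \to V_i$. Then
\begin{equation} \label{blocks}
a_1a_1^* = a_2^*a_2, \qquad x = a_1^*a_1, \qquad y = -a_2a_1, \qquad w=-a_2a_2^*.
\end{equation}
The conditions defining $N^\circ$ say that $a_1$ and $a_2$ are surjective and $a_2a_2^* \in \Or_{\lambda''}$. By two uses of \eqref{bundle}, such pairs form a principal $Sp(V_1) \times O(V_2)$-bundle over $\Or_\lambda$, and $N^\circ$ is its quotient by $Sp(V_1)$.

\subsection{Properties of the reductions}
The following estimate is proved in Appendix \ref{dimensions}.

\begin{lemma} \label{estimate}
If $\lambda$ satisfies \eqref{star}, then $\delta \geq 2$. If $\lambda$ has no gaps, then $\delta \geq 4$.
\end{lemma}

\begin{lemma} \label{covariants}
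If $\lambda$ has no gaps, then \eqref{onto} holds.
\end{lemma}

\begin{proof}
In both cases the first projection is a closed embedding on $N$. So every $H$-equivariant map $N \to \Lh$ extends to $\Hom(V_0,V_1)$, resp.\ $\so(E)$, where the first fundamental theorem for the orthogonal group applies. The image of $d\mu$ is a module over the invariants, so it is enough to obtain generators.

In type $C$, the equivariant maps $\Hom(V_0,V_1) \to \End(V_1)$ are generated over the invariants by the identity and the maps $aua^*$, with $u \in \End(V_0)$ constant. The maps to $\Lh$ are generated by their skew parts $a(u+u^*)a^*$. Up to sign, this is $d\mu$ applied to the invariant vector field $a \mapsto au$.

In types $B$ and $D$, the equivariant maps $\so(E) \to \End(V_2)$ are generated by the $w^k$ and the $w^k y u y^* w^l$. On $Q$ we have $wy=-yx$ and $w^2=yy^*$, and the entries of $x$ are invariant. Hence the equivariant maps $Q \to \Lh$ are generated by $w$ and the $y(u-u^*)y^*$. The first is $d\mu$ of the Euler vector field of $Q$. The second is, up to sign, $d\mu$ of the invariant vector field on $Q$ given by
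\[ z \mapsto \left[ \begin{pmatrix} 0 & -u^*y^* \\ yu & 0 \end{pmatrix}, z \right]. \qedhere \]
\end{proof}

It remains to know the deformations of $Q$. They are calculated in \S \ref{squarezero}.

\begin{proposition} \label{base}
Let $Q \subset \so(E)$ be the closure of the orbit $[2^n,1^m]$, where $n \geq 2$ and $m \geq 1$. Let $Q'$ be the closure of $[2^{n-2},1^{m+4}]$. If $m \neq 2$, then $T^1_Q=0$. If $m=2$, then $T^1_Q \simeq \CC[Q'] \otimes \det E$ as $O(E)$-equivariant $\CC[Q]$-modules.
\end{proposition}

\section{Proofs of Theorems \ref{formula} and \ref{main}} \label{proofs}

\subsection{Partitions without gaps}
We prove Theorem \ref{formula} by induction on $t$. If $t \leq 1$, then $X$ is a point and there is nothing to prove. Let $t \geq 2$. The partitions $\lambda'$, $\lambda''$ and $[2^{n_1},1^{m_1}]$ have no gaps, so $(P,P^\circ)$ is admissible by Lemma \ref{gaps}. By Lemmas \ref{estimate} and \ref{covariants} we may apply Proposition \ref{descent}. Together with Lemma \ref{schlessinger}, it gives
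\begin{equation} \label{step}
T^1_X \simeq H^1(\Or_\lambda,\Theta) \simeq (T^1_P \otimes_{\CC[P]} \CC[N])^H.
\end{equation}
All of these maps are equivariant for $G(V)$, and we include this equivariance in the inductive statement.

In type $C$ we have $J(\lambda) = J(\lambda')+1$. In types $B$ and $D$, the set $J(\lambda)$ consists of $J(\lambda'')+2$, together with $1$ if $m_1=2$. For $j \in J(\lambda)$ the partition $\lambda^{(j)}$ satisfies \eqref{star}. Its data from \S \ref{columns} consist of the same group $H$ and a closed subvariety $P_j \subset P$. If $j=1$, then $P_j$ is obtained by replacing $Q$ by $Q'$. If $j>1$, it is obtained by replacing the second factor by the closure of the corresponding degeneration of $\lambda'$ or $\lambda''$.

By \eqref{product}, Proposition \ref{base} and induction,
$$T^1_P \simeq \bigoplus_{j \in J(\lambda)} M_j, \qquad M_j = H^0(P_j^\circ, \mathcal M_j).$$
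Here $\mathcal M_1 = \cO \otimes \det E$. For $j>1$ the bundle $\mathcal M_j$ is the pull-back from the second factor of $\cL_{j-1}$ in type $C$, and of $\cL_{j-2}$ in types $B$ and $D$. The square of $\mathcal M_j$ is equivariantly trivial, so $M_j$ is a direct summand of the ring of functions on an equivariant double cover of $P_j^\circ$. The ring of functions on a finite homogeneous cover of a nilpotent orbit has rational singularities \cite[\S 6]{Bro98}. Hence $M_j$ is a maximal Cohen--Macaulay $\CC[P_j]$-module.

A map $a$ as in \eqref{bundle} identifies $V_0/\ker (a^*a)^{k+1}$ with $V_1/\ker (aa^*)^k$ for all $k \geq 0$. It follows that $\mathcal M_j$ descends to the bundle $\cL_j$ on $\Or_{\lambda^{(j)}}$. So Lemmas \ref{linebundle} and \ref{estimate}, applied to $\lambda^{(j)}$, give
$$(M_j \otimes_{\CC[P]} \CC[N])^H \simeq H^0(\Or_{\lambda^{(j)}},\cL_j).$$
With \eqref{step}, this proves Theorem \ref{formula}.

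\subsection{Partitions with gaps}
Let $\Lg$ be $\so(V)$ or $\spl(V)$ and suppose that $\lambda$ has a gap. By Lemma \ref{gaps}, $X$ has a generic singularity $\Sigma$ of dimension two. The formation of $T^1$ commutes with smooth pull-back, so $X$ is not rigid if $\Sigma$ is not. By \cite{KP82}, $\Sigma$ is either a Kleinian singularity or a union of two Kleinian singularities meeting transversally at their singular point. (For a very even orbit, $\Sigma$ is a union of components of the slice found there.) A Kleinian singularity is a singular hypersurface, and so is not rigid.

In the second case, $\Sigma$ is defined in $\CC^3 \times \CC^3$ by $f(u)$, $f(v)$ and all products $u_kv_l$, where $f$ has no terms of degree less than two. Replacing $f(u)$ by $f(u)+\tau u_1$ gives a flat deformation, since it is the result of gluing two flat families along a section. If it were trivial to first order, there would be a derivation $\partial: \CC[u,v] \to \cO_{\Sigma,0}$ with $\partial(u_kv_l)=0$ and $\partial f(u)=u_1$. The first condition forces each $\partial u_k$ to vanish at the origin. But then $\partial f(u)$ lies in the square of the maximal ideal, a contradiction.

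\subsection{Proof of Theorem \ref{main}}
In type $A$ every generic singularity is a Kleinian singularity or the closure of a minimal orbit of type $A$ \cite{KP81}. Neither is rigid, by Theorem \ref{minimal}, and (1) follows.

For $\so(V)$ and $\spl(V)$, we have just seen that a gap gives a generic singularity which is not rigid. Suppose that there are no gaps. Since orbits are quasi-affine, Theorem \ref{formula} shows that the support of $T^1_X$ is the union of the closures of the minimal degenerations $\Or_{\lambda^{(j)}}$ for $j \in J(\lambda)$. This proves (2) and the first statement of (3). The rest of (3) is Corollary \ref{MCM}, as a rigid $X$ is normal by Lemma \ref{gaps}. \qed

\section{Type $A$} \label{secA}

Let $\Lg = \mathfrak{sl}(V)$ and let $V_0=V, V_1, \dots, V_{t-1}$ be vector spaces of dimensions $n_i$. Let $M$ be the space of tuples of maps $a_i: V_{i-1} \to V_i$ and $b_i: V_i \to V_{i-1}$, for $1 \leq i<t$. The group $H = \prod_{i \geq 1} GL(V_i)$ acts on $M$ with moment map
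$$\mu_i = a_ib_i - b_{i+1}a_{i+1},$$
where $a_t=b_t=0$. Let $N = \mu^{-1}(0)$, and let $M^s$ be the set where $V_0$ generates all the $V_i$ under these maps. This is the semistable locus for a character of $H$, and $H$ acts freely on it. By \cite[\S 7]{Nak}, the quotient $Y = (N \cap M^s)/H$ is the cotangent bundle of a partial flag variety, and $b_1a_1$ defines a symplectic resolution $\pi: Y \to X$.

\subsection{The resolution}

\begin{lemma} \label{resolution}
We have $H^q(Y,\Theta)=0$ for $q \geq 2$. The $\CC[X]$-module $H^1(Y,\Theta)$ is generated by classes of Poisson deformations of $Y$.
\end{lemma}

\begin{proof}
For a cocharacter $\nu \neq 0$ of $H$ and an $H$-module $E$, let $E(\nu)$ be the sum of the positive weights of $\nu$ on $E$. We use Teleman's quantization theorem in the following form (\cite[\S 2]{Tel}, \cite[Theorem 3.29]{HL}). If $E$ is self-dual and, for every $\nu \neq 0$, all weights of $\nu$ on $E$ are less than $M(\nu)-\Lh(\nu)$, then
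$$R\Gamma(M^s, \cO \otimes E)^H = (\CC[M] \otimes E)^H.$$

Let $|\nu|>0$ be the difference between the largest and smallest weights of $\nu$ on $\bigoplus_{i \geq 0} V_i$, where $V_0$ has weight $0$. For each of the $|\nu|$ numbers $s \in \frac12+\mathbb Z$ between these two weights, let $d_i(s)$ be the number of weights on $V_i$ which are separated from $0$ by $s$. The distance between two weights is the number of $s$ separating them, and this gives
$$M(\nu) - 2\Lh(\nu) = \sum_s \Big( \sum_{i=1}^{t-1} m_i d_i(s) + \sum_{i=0}^{t-1} \big(d_i(s)-d_{i+1}(s)\big)^2 \Big) \geq 2|\nu|.$$
(This is the inequality for good quivers in \cite{GW}.) Let $E$ be $\CC$, $\Lh$ or $M$. The weights of $\nu$ on $\wedge^k \Lh \otimes E$ are at most $\Lh(\nu)+|\nu|$, so the theorem applies to each term of the Koszul resolution of $N \cap M^s$, tensored with $E$. Hence the vector bundle on $Y$ attached to $E$ has no higher cohomology, and its global sections are $(\CC[N] \otimes E)^H$. In particular $\CC[N]^H = \CC[X]$.

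The bundles attached to $\Lh \to M \xrightarrow{d\mu} \Lh$ form a complex on $Y$ whose only cohomology is $\Theta$, in the middle. So $H^q(Y,\Theta)=0$ for $q \geq 2$, and $H^1(Y,\Theta)$ is the cokernel of
$$d\mu: (\CC[N] \otimes M)^H \to \bigoplus_{i \geq 1} (\CC[N] \otimes \End V_i)^H.$$
By the first fundamental theorem, the $i$-th summand is generated over $\CC[X]$ by paths from $V_i$ to itself. Here a path is a composite of maps $a_k$, maps $b_k$ and constant endomorphisms of $V_0$.

A path of positive length involves some $a_k$. If the last such map to be applied is not the final step, it occurs in a factor $b_{k}a_{k}$ with $k>i$, and on $N$ this factor equals $a_{k-1}b_{k-1}$. Repeating this, we write the path as $a_i\varphi$, where $\varphi$ is a path from $V_i$ to $V_{i-1}$. Now $d\mu$ sends the vector field $b_i \mapsto \varphi$ to $a_i\varphi$ in the $i$-th summand and, if $i>1$, to $-\varphi a_i$ in the preceding one. By induction on $i$, all paths of positive length lie in the image of $d\mu$. The cokernel is therefore generated by the identity maps of the $V_i$. These are the Kodaira--Spencer classes of the Poisson deformations of $Y$ given by $\mu = \tau \cdot \mathrm{id}_{V_i}$.
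\end{proof}

\subsection{Proof of Theorem \ref{typeA}}
Let $B \subset T^1_X$ be the space of classes of first order Poisson deformations. Hamiltonian vector fields lift to any Poisson deformation, so the elements of $B$ are invariant under $G = GL(V)$. Let $U$ be the union of $\Or$ and the orbits $\Or_1, \dots, \Or_l$ of codimension two in $X$. The transverse slice $\Sigma_k$ to $\Or_k$ is a Kleinian singularity. The module $T^1_X$ restricts on $U$ to a sheaf $\bigoplus \cT_k$, with $\cT_k$ supported on $\Or_k$. By Lemma \ref{schlessinger} there is an exact sequence
\begin{equation} \label{localglobal}
0 \to H^1(U,\Theta_U) \to T^1_X \to \bigoplus_k H^0(U,\cT_k).
\end{equation}

We first show that $\CC[X] \cdot B$ maps onto the right-hand term. Namikawa shows that $B$ maps onto the global sections of a local system on $\bigcup \Or_k$ with stalks $T^1_{\Sigma_k}$. He also shows that the dimension of this space of sections is the number of exceptional divisors of $\pi$ (\cite{Nam11}, Propositions 1.11 and 4.2 and the proof of Theorem 5.1). Since centralizers in $G$ are connected, that number is $\sum \dim T^1_{\Sigma_k}$. Hence the restriction map $B \to \bigoplus T^1_{\Sigma_k}$ is surjective. Choose a subspace $B_k \subset B$ which maps isomorphically onto the $k$-th summand. By invariance, $B_k$ maps to zero in $\cT_{k'}$ for $k' \neq k$.

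Filter $\cT_k$ by the powers of the ideal of $\Or_k$. The action map $G \times \Sigma_k \to U$ is smooth. So the quotients of this finite filtration are homogeneous vector bundles on $\Or_k$, and their fibers are the quotients of the filtration of $T^1_{\Sigma_k}$ by the powers of the maximal ideal. Each of these bundles is therefore trivialized by invariant sections coming from $B_k$. Since $\overline\Or_k$ is normal \cite{KP79}, every regular function on $\Or_k$ extends to $X$. Working down the filtration, we find that $B_k$ generates $H^0(U,\cT_k)$ over $\CC[X]$.

Next we show that $\CC[X] \cdot B$ contains the left-hand term of \eqref{localglobal}. Since $R\pi_*\cO_Y = \cO_X$, there is a map $R\pi_*\Theta_Y \to \RHom(L_X,\cO_X)$. In degree one it is the $\CC[X]$-linear map $\beta: H^1(Y,\Theta) \to T^1_X$ which takes global functions on a deformation of $Y$. By Lemma \ref{resolution}, the image of $\beta$ lies in $\CC[X] \cdot B$.

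The complex $R\pi_*\Theta_Y$ lies in degrees $0$ and $1$. It is self-dual under $\RHom(-,\cO_X)$, because $Y$ is symplectic. As $X \setminus U$ has codimension at least four, the local cohomology of this complex along $X \setminus U$ vanishes in degrees $\leq 2$. Thus $H^1(Y,\Theta) = H^1(U, R\pi_*\Theta_Y)$. Over $U$ we have $\pi_*\Theta_Y = \Theta_U$, since vector fields lift to the minimal resolution of a Kleinian singularity. So the first map in \eqref{localglobal} factors as
$$H^1(U,\pi_*\Theta_Y) \to H^1(U,R\pi_*\Theta_Y) \xrightarrow{\ \beta\ } T^1_X.$$
This proves (1).

For (2), note that $c_1, \dots, c_r$ is a regular sequence, so each $f = (f_1, \dots, f_r)$ defines a flat deformation $X_f$ of $X$ over $A$. We use induction on the length of $A$. Choose $\tau \neq 0$ in $\mathfrak m$ with $\tau\mathfrak m=0$. Given a deformation over $A$, we may assume that it agrees with some $X_f$ modulo $\tau$. The two then differ by an element of $T^1_X$. Replacing each $f_i$ by $f_i+\tau g_i$ changes this element by $\sum g_i\theta_i$, where the $\theta_i$ are the Kodaira--Spencer classes of $\mathcal X$. These span $B$, so by (1) the difference can be made zero. \qed

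\section{Exceptional types} \label{exceptional}

The results of \S \ref{vanishing} hold in all types, but the induction has no counterpart in the exceptional ones. Corollary \ref{LS} does not extend to them. For example, the orbit $A_1+\tilde A_1$ in $F_4$ is not induced. The singularity of its closure along $\tilde A_1$ is that of the minimal orbit of $\mathfrak{sl}_4$ \cite{FJLS}, so the closure is not rigid, by Theorem \ref{minimal}. We do not know whether an exceptional nilpotent variety is rigid whenever its generic singularities are.

\section{Calculations for square-zero orbits} \label{squarezero}

We prove Proposition \ref{base}. Let $\mathcal F$ be the Grassmannian of isotropic $n$-planes in $E$. Let $R$ be its tautological bundle and put $W = R^\perp/R$, a bundle of rank $m$. The total space $Y$ of $\wedge^2 R \subset \so(E)$ is a projective resolution of $Q$, which is an isomorphism over $Q^\circ$. By Lemmas \ref{schlessinger} and \ref{gaps} and Proposition \ref{hodge}, there is a surjection
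\begin{equation} \label{surj}
H^1(Y,\Omega^1_Y) \to H^1(Q^\circ,\Omega^1) \simeq T^1_Q.
\end{equation}

Let $\Lambda$ be the set of sequences of integers $\alpha_1=\alpha_2 \geq \alpha_3=\alpha_4 \geq \dots \geq \alpha_{n-1}=\alpha_n \geq 0$. For a dominant weight $\beta$ of $GL_n$, let $S_\beta$ be the corresponding Schur functor of $R^*$. For a partition $\beta$ with at most $n$ parts, let $E_\beta$ be the simple $SO(E)$-module of highest weight $\beta$. If $p: Y \to \mathcal F$ is the projection, then $p_*\cO_Y = \bigoplus_{\alpha \in \Lambda} S_\alpha$. The same construction for the normal variety $Q'$ gives
\begin{equation} \label{character}
\CC[Q'] \simeq \bigoplus_{\alpha \in \Lambda,\ \alpha_n=0} E_\alpha.
\end{equation}
There are exact sequences
$$0 \to p^*\Omega^1_{\mathcal F} \to \Omega^1_Y \to p^*\!\wedge^2\! R^* \to 0, \qquad
0 \to \wedge^2 R \to \Omega^1_{\mathcal F} \to R \otimes W \to 0.$$

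\subsection{An upper bound}
Fix $\alpha \in \Lambda$, and let $e_1, \dots, e_n$ be the standard weights of $GL_n$. We apply Pieri's rule and Bott's theorem (see \cite[Chapter 4]{Wey}) to the three pieces of $\Omega^1_Y$.

\begin{enumerate}
\item The summands of $\wedge^2R^* \otimes S_\alpha$ have dominant highest weights, so there is no $H^1$.

\item The bundle $R \otimes W \otimes S_\alpha$ is a sum of bundles $S_\beta \otimes W$ with $\beta = \alpha-e_i$. If $\beta_n \geq 1$, or if $\beta_n=0$ and $m=1$, the highest weights are dominant. If $\beta_n=0$ and $m \geq 2$, each highest weight has pairing $-1$ with a simple coroot, and there is no cohomology. Otherwise $\alpha_n=0$ and $\beta=\alpha-e_n$. Then each highest weight has pairing $-2$ with a simple coroot, and the dot action of that reflection takes it to $\alpha$. So $H^1$ is $E_\alpha$ if $m \neq 2$. If $m=2$, then $W$ is a sum of two line bundles $W^\pm$, and $H^1$ is $E_\alpha \oplus E_\alpha$.

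\item The bundle $\wedge^2R \otimes S_\alpha$ is a sum of distinct bundles $S_\beta$ with $\beta = \alpha-e_i-e_j$ and $i<j$. The weight $\beta$ is dominant unless $\alpha_n=0$ and $j=n$. In that case, if $m \geq 2$, it has pairing $-1$ with a simple coroot and there is no cohomology. If $m=1$, the last simple reflection takes $\beta$ to $\alpha-e_i$. This gives no cohomology for $i=n-1$, and it gives $H^1 = E_{\alpha-e_i}$ for $i<n-1$.
\end{enumerate}

We claim that the modules $E_{\alpha-e_i}$ found in (3) do not survive in $H^1(\Omega^1_{\mathcal F} \otimes S_\alpha)$. Here $m=1$ and $\alpha$ has at most $n-2$ nonzero parts. By (2), $E_{\alpha-e_i}$ occurs in $H^0(R \otimes W \otimes S_\alpha)$. Since $\Omega^1_{\mathcal F}$ is a subbundle of the trivial bundle $\wedge^2E$, we have
$$H^0(\Omega^1_{\mathcal F} \otimes S_\alpha) \subset \wedge^2E \otimes E_\alpha.$$
The right-hand side lies in a sum of Schur functors of $E$ whose partitions have size $|\alpha|+2$ and at most $n$ parts. By Littlewood's restriction rule, it contains only modules $E_\beta$ with $|\beta| \equiv |\alpha| \pmod 2$. So the connecting map
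$$H^0(R \otimes W \otimes S_\alpha) \to H^1(\wedge^2R \otimes S_\alpha)$$
is injective on each $E_{\alpha-e_i}$. By (3) it is surjective, which is the claim.

The space $C = H^1(\mathcal F,\Omega^1_{\mathcal F})$ has basis $c_1(R)$ if $m \neq 2$, and basis $c_1(R)$, $c_1(W^+)$ if $m=2$. Comparing with \eqref{character}, we have shown that each simple $SO(E)$-module occurs in $H^1(Y,\Omega^1_Y)$ at most as often as in $\CC[Q'] \otimes C$.

\subsection{The module structure}
Consider the natural map
$$\gamma: \CC[Q] \otimes C \to H^1(Y,\Omega^1_Y).$$
The fiber $\mathcal F'$ of $Y$ over a point $z$ of the open orbit in $Q'$ is the Grassmannian of isotropic planes in a space of dimension $m+4$. The restriction map $C \to H^1(\mathcal F',\Omega^1_{\mathcal F'})$ is an isomorphism, as one sees from the bases above. The class $\gamma(\sum f_k \otimes \xi_k)$ restricts on $\mathcal F'$ to $\sum f_k(z)\xi_k$. Hence the kernel of $\gamma$ lies in $I \otimes C$, where $I$ is the ideal of $Q'$. In view of the upper bound, $\gamma$ induces an isomorphism
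$$\CC[Q'] \otimes C \simeq H^1(Y,\Omega^1_Y).$$

The Pfaffian trivializes $\det R$ over $Q^\circ$, so $c_1(R)$ lies in the kernel of \eqref{surj}. This gives $T^1_Q=0$ for $m \neq 2$. Let $m=2$. An element of $O(E)$ of determinant $-1$ interchanges the dual line bundles $W^+$ and $W^-$, so $T^1_Q$ is a quotient of $\CC[Q'] \otimes \det E$. The singularity of $Q$ along the open orbit of $Q'$ is that of the minimal orbit of $\so_6 \simeq \mathfrak{sl}_4$ \cite{KP82}. By Theorem \ref{minimal}, the support of $T^1_Q$ is all of $Q'$. Since $\CC[Q']$ is a domain, the quotient map is an isomorphism. \qed

\appendix

\section{Counting dimensions} \label{dimensions}

\subsection{One column}
The following count is elementary; compare \cite{KP82}.

\begin{lemma} \label{fiber}
Let $V$ and $V'$ have nondegenerate forms of opposite types and dimensions $v$ and $v'$. Put $\eta=1$ if $V'$ is orthogonal and $\eta=-1$ otherwise. Let $x' \in \Lg(V')$ have kernel of dimension $k$. The set of $a: V \to V'$ with $aa^*=x'$ and $\dim \operatorname{coker} a=c$, if not empty, has dimension
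$$vv' - \dim G(V') - c\Big(v-v'-k+\frac{3c+\eta}{2}\Big).$$
\end{lemma}

\begin{proof}
The subspace $\ker a^* \subset \ker x'$ depends on $c(k-c)$ parameters. Then $a^*$ is an injection of $V'/\ker a^*$ into $V$ under which the form of $V$ pulls back to a prescribed form. On injective maps, pulling back the form is a smooth map to a space of dimension $(v'-c)(v'-c-\eta)/2$. The total is
$$c(k-c)+v(v'-c)-(v'-c)(v'-c-\eta)/2,$$
and $\dim G(V') = v'(v'-\eta)/2$.
\end{proof}

Taking $c=0$ and using \eqref{bundle} repeatedly, we get $\dim \Or_\lambda = \sum_{i \geq 1} n_i(n_{i-1}-n_i+\epsilon_i)$. Subtracting the same expression for $\nu$ gives \eqref{codim}.

We turn to Lemma \ref{estimate}. We may assume $t \geq 2$. We cut $N$ into finitely many pieces, and for each piece we bound the integer
$$\Delta = \dim P - \dim H - \dim(\text{piece})$$
from below. On each piece the second coordinate will lie in a fixed $\Or_\nu$. Let $\kappa$ be the codimension of $\Or_\nu$ in the second factor of $P$, and let $d$ be the amount by which the rank on $\Or_\nu$ falls short of the rank on the open orbit. By \eqref{star} and \eqref{codim},
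$$\kappa \geq d^2/2.$$
If $\Or_\nu$ is not the open orbit, then $\kappa \geq 2$, and $\kappa \geq 4$ when $\lambda$ has no gaps.

\subsection{Type $C$}
Fix $\nu$ and $c = \dim\operatorname{coker} a$. The kernel of $x'$ has dimension $n_1-n_2+d$, so Lemma \ref{fiber} gives
$$\Delta = \kappa + c\Big(m_1-d+\frac{3c+1}{2}\Big) = \Big(\kappa-\frac{d^2}{2}\Big) + \frac{(d-c)^2}{2} + c^2 + c\Big(m_1+\frac12\Big).$$
If $c \geq 1$, then $\Delta \geq m_1+2$, and $m_1 \geq 2$ when there are no gaps. If $c=0$, then $\Delta=\kappa$, and the piece with $\kappa=0$ is $N^\circ$. This proves Lemma \ref{estimate} in type $C$.

\subsection{Types $B$ and $D$}
Here $m_1 \geq 1$ by \eqref{star}. Fix $\nu$ and the rank $n_1-2s$ of $z$, and let $V_1'$ be a symplectic space of that dimension. Then $z=b^*b$ for a surjection $b=(a_1,a_2^*): E \to V_1'$, which is unique up to the free action of $Sp(V_1')$ and satisfies \eqref{blocks}. Fix also $c_i = \dim\operatorname{coker} a_i$ for $i=1,2$.

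We choose $x''$, then $a_2$ with $a_2a_2^*=x''$, and then $a_1$ with $a_1a_1^*=a_2^*a_2$. The kernel of $x''$ has dimension $n_2-n_3+d$. The rank of $a_2^*a_2$ is at least $n_2-2c_2$, by Sylvester's inequality. Two uses of Lemma \ref{fiber} give
\begin{align*}
\Delta \ \geq \ & \kappa + 2s(m_1-1)+4s^2 + c_2\Big(m_2-2s-d+\frac{3c_2+1}{2}\Big) \\
& + c_1\Big(m_1+4s-2c_2+\frac{3c_1-1}{2}\Big),
\end{align*}
where $2s(m_1-1)+4s^2$ is the codimension in $Q$ of the orbit of rank $n_1-2s$. The right-hand side can be rewritten as
\begin{align*}
&\Big(\kappa-\frac{d^2}{2}\Big) + \frac{(d-c_2)^2}{2} + (s+c_1-c_2)^2 + 3s^2 \\
&\qquad + 2s(m_1-1+c_1) + c_2\Big(m_2+\frac12\Big) + c_1\Big(m_1+\frac{c_1-1}{2}\Big),
\end{align*}
in which every term is nonnegative. There are three cases.

\begin{enumerate}
\item $s \geq 1$. If $c_1=c_2=0$, then $\Delta \geq 4s^2$. Otherwise one of the last two terms is positive and $\Delta>3$. Either way $\Delta \geq 4$.

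\item $s=0$ and $c_2 \geq 1$. The third and the last terms add up to at least $1$, so $\Delta \geq m_2+2$. Since $V_2 \neq 0$ we have $t \geq 3$, and so $m_2 \geq 2$ when there are no gaps.

\item $s=0$ and $c_2=0$. If $a_1^*v=0$, then $a_2^*a_2v=0$, and so $a_2v=0$ because $a_2^*$ is injective. Then $b^*v=0$ and $v=0$. Hence $c_1=0$ and $\Delta \geq \kappa$. The piece with $\kappa=0$ is $N^\circ$.
\end{enumerate}

This completes the proof of Lemma \ref{estimate}. \qed

\begin{thebibliography}{FJLS17}

\bibitem[BM83]{BM}
W.~Borho and R.~MacPherson.
\newblock Partial resolutions of nilpotent varieties.
\newblock {\em Ast\'erisque}, 101--102:23--74, 1983.

\bibitem[Bro97]{Bro97}
A.~Broer.
\newblock A vanishing theorem for Dolbeault cohomology of homogeneous vector bundles.
\newblock {\em J. Reine Angew. Math.}, 493:153--169, 1997.

\bibitem[Bro98]{Bro98}
A.~Broer.
\newblock Decomposition varieties in semisimple Lie algebras.
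\newblock {\em Canad. J. Math.}, 50:929--971, 1998.

\bibitem[CF02]{CF}
F.~Campana and H.~Flenner.
\newblock Contact singularities.
\newblock {\em Manuscripta Math.}, 108:529--541, 2002. arXiv:math/0109064.

\bibitem[CK12]{CK}
J.~A. Christophersen and J.~O. Kleppe.
\newblock Comparison theorems for deformation functors via invariant theory.
\newblock arXiv:1209.3444.

\bibitem[CM93]{CM}
D.~H. Collingwood and W.~M. McGovern.
\newblock {\em Nilpotent orbits in semisimple Lie algebras}.
\newblock Van Nostrand Reinhold, New York, 1993.

\bibitem[FJLS17]{FJLS}
B.~Fu, D.~Juteau, P.~Levy, and E.~Sommers.
\newblock Generic singularities of nilpotent orbit closures.
\newblock {\em Adv. Math.}, 305:1--77, 2017.

\bibitem[GW09]{GW}
D.~Gaiotto and E.~Witten.
\newblock $S$-duality of boundary conditions in $\mathcal N=4$ super Yang--Mills theory.
\newblock {\em Adv. Theor. Math. Phys.}, 13:721--896, 2009.

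\bibitem[Hin91]{Hinich}
V.~Hinich.
\newblock On the singularities of nilpotent orbits.
\newblock {\em Israel J. Math.}, 73:297--308, 1991.

\bibitem[HL15]{HL}
D.~Halpern-Leistner.
\newblock The derived category of a GIT quotient.
\newblock {\em J. Amer. Math. Soc.}, 28:871--912, 2015.

\bibitem[JR09]{JR}
S.~Jansou and N.~Ressayre.
\newblock Invariant deformations of orbit closures in $\mathfrak{sl}(n)$.
\newblock {\em Represent. Theory}, 13:50--62, 2009.

\bibitem[KP79]{KP79}
H.~Kraft and C.~Procesi.
\newblock Closures of conjugacy classes of matrices are normal.
\newblock {\em Invent. Math.}, 53:227--247, 1979.

\bibitem[KP81]{KP81}
H.~Kraft and C.~Procesi.
\newblock Minimal singularities in $GL_n$.
\newblock {\em Invent. Math.}, 62:503--515, 1981.

\bibitem[KP82]{KP82}
H.~Kraft and C.~Procesi.
\newblock On the geometry of conjugacy classes in classical groups.
\newblock {\em Comment. Math. Helv.}, 57:539--602, 1982.

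\bibitem[Lia26]{Liang}
S.~Liang.
\newblock A coherent version of geometric Satake equivalence.
\newblock arXiv:2601.07390.

\bibitem[Nak94]{Nak}
H.~Nakajima.
\newblock Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras.
\newblock {\em Duke Math. J.}, 76:365--416, 1994.

\bibitem[Nam06]{Nam06}
Y.~Namikawa.
\newblock On deformations of $\mathbb Q$-factorial symplectic varieties.
\newblock {\em J. Reine Angew. Math.}, 599:97--110, 2006. arXiv:math/0506534.

\bibitem[Nam11]{Nam11}
Y.~Namikawa.
\newblock Poisson deformations of affine symplectic varieties.
\newblock {\em Duke Math. J.}, 156:51--85, 2011. arXiv:math/0609741.

\bibitem[Pan91]{Panyushev}
D.~I. Panyushev.
\newblock Rationality of singularities and the Gorenstein property for nilpotent orbits.
\newblock {\em Funct. Anal. Appl.}, 25:225--226, 1991.

\bibitem[Sai88]{Saito}
M.~Saito.
\newblock Modules de Hodge polarisables.
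\newblock {\em Publ. Res. Inst. Math. Sci.}, 24:849--995, 1988.

\bibitem[Sch71]{Sch}
M.~Schlessinger.
\newblock Rigidity of quotient singularities.
\newblock {\em Invent. Math.}, 14:17--26, 1971.

\bibitem[Tel00]{Tel}
C.~Teleman.
\newblock The quantization conjecture revisited.
\newblock {\em Ann. of Math. (2)}, 152:1--43, 2000.

\bibitem[Tig24]{Tighe}
B.~Tighe.
\newblock Symmetries and vanishing theorems for symplectic varieties.
\newblock arXiv:2410.07515.

\bibitem[Wey03]{Wey}
J.~Weyman.
\newblock {\em Cohomology of vector bundles and syzygies}, volume 149 of {\em Cambridge Tracts in Mathematics}.
\newblock Cambridge University Press, Cambridge, 2003.

\end{thebibliography}

\end{document}
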